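\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
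\newcommand{\calZ}{\mathcal{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\Large\bf Number of integers represented by families of\\
binary forms: fewnomials of exponential height}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract.}
Fouvry and Waldschmidt counted the integers of $[-N,N]$ which are values of a form of degree $\ge d$ in a family of fewnomials
\[
a_0X^{kr}+a_1X^{k(r-1)}Y^k+\cdots+a_rY^{kr}\qquad(r\text{ fixed}),
\]
when the forms of degree $n$ have height at most $\exp(\eta n/\log n)$. We allow the height $\exp(\eta n)$, which is the best possible order of growth, and we find the exact exponent of $N$ contributed by the large degrees. When the real roots are close to $\pm1$, as they are for almost all fewnomials of given height, we cover the whole range $\eta<(\log 2)/r$. The forms need not be pairwise non isomorphic. We also refine the asymptotic formula into an expansion, the error term of which is best possible for even $d\ge106$.

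\section{Introduction}

In four papers, Fouvry and Waldschmidt studied the integers represented by an infinite family of binary forms. They dealt with cyclotomic forms in \cite{FW0}, with regular families in \cite{FW1}, with binomial forms in \cite{FW2} and with fewnomials in \cite{FW3}. Here we weaken the hypotheses and sharpen the conclusions of the main theorem of \cite{FW3}. We use two tools: an irrationality measure for $k$--th roots which remains non trivial for heights exponential in $k$ (Proposition \ref{det}), and a bound for the number of common values of two forms of different degrees (Theorem \ref{common}). We first fix the notation, which is mostly that of \cite{FW3}.

\subsection{About binary forms}

For $d\ge3$, the integral binary forms of degree $d$ with nonzero discriminant make up the set $\Bin(d,\Z)$. Two forms $F,G$ are {\em isomorphic} if $G=F\circ\gamma$ with $\gamma\in\GL(2,\Q)$. A set of pairwise non isomorphic forms is {\em homography--free}. We write $\Aut(F,\Q)$ for the finite group of the $\gamma$ with $F\circ\gamma=F$, and $A_F$ for the area of $\{|F(x,y)|\le1\}$. Stewart and Xiao \cite{SX} proved that $F$ represents $(C_F+o(1))N^{2/d}$ integers of $[-N,N]$, with $C_F>0$.

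We need such a constant for any finite set $\calE\subset\Bin(d,\Z)$. For $F\in\calE$, let $L_F$ be the union of the finitely many lattices $\gamma(\Z^2)$, where $\gamma\in\GL(2,\Q)$ and $F\circ\gamma\in\calE$. Let $\dens(L_F)$ be its mean number of points per unit area. We put
\begin{equation}\label{CE}
C(\calE)=\sum_F\frac{A_F\,\dens(L_F)}{\sharp\Aut(F,\Q)},
\end{equation}
where $F$ runs over representatives of the isomorphism classes in $\calE$. Lemma \ref{samedegree} shows that $C(\{F\})=C_F$. Hence $C(\calE)=\sum_{F\in\calE}C_F$ when $\calE$ is homography--free.

Two exponents occur in the error terms. The first one comes from \cite[(2.1)]{FW1}:
\[
\vartheta_3=\frac{24\sqrt3+73}{60\sqrt3+73},\quad
\vartheta_d=\frac{2\sqrt d+9}{4d\sqrt d-6\sqrt d+9}\ \ (4\le d\le20),\quad
\vartheta_d=\frac1{d-1}\ \ (d\ge21).
\]
The second one is
\[
\omega_d=\frac{\alpha_d}{\alpha_d+d-2},\qquad
\alpha_d=\max\Bigl\{1,\ \frac3d+\min\Bigl\{1+\frac2{\sqrt d},\ \frac3{d^{1/3}}+\frac{2\sqrt3}{\sqrt d}\Bigr\}\Bigr\}.
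\]
The sequence $\omega_d$ is decreasing, and $\omega_d\ge\vartheta_d\ge1/(d-1)$. For $d\ge106$ we have $\alpha_d=1$, so that $\omega_d=1/(d-1)$.

\subsection{About families}

A {\em family} is a subset $\calF$ of $\bigcup_{d\ge3}\Bin(d,\Z)$ such that each $\calF_d=\calF\cap\Bin(d,\Z)$ is finite. We denote by $d^\dag$ the least $e>d$ with $\calF_e\ne\emptyset$, or $\infty$ if there is none. We set
\begin{align*}
\calG_{\ge d}(m)&=\{(x,y,F)\in\Z^2\times\calF:\ \deg F\ge d,\ \max\{|x|,|y|\}\ge2,\ F(x,y)=m\},\\
\calR_{\ge d}(N)&=\{m\in\Z:\ |m|\le N,\ \calG_{\ge d}(m)\ne\emptyset\}.
\end{align*}

\subsection{About fewnomials}

The integer $r\ge1$ is fixed throughout. A {\em fewnomial} is a form
\[
F(X,Y)=Y^{kr}h\bigl((X/Y)^k\bigr),\qquad h(T)=a_0T^r+\cdots+a_r\in\Z[T],
\]
where $kr\ge3$, $a_0a_r\ne0$ and $h$ has simple roots. Its height is $\calA(F)=\max_i|a_i|$.

The main theorem of \cite{FW3} reads as follows. Let $r\ge2$, $\epsilon>0$, and let $\calF$ be a family of fewnomials such that
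\begin{equation}\label{oldhyp}
\log\calA(F)\le\frac{\epsilon}{2^{80}3^{15}r^{4r}}\cdot\frac{\deg F}{\log\deg F}\qquad\text{when }\deg F\ge d_0.
\end{equation}
Then $\sharp\calG_{\ge d}(m)\ll|m|^{(1/d)+\epsilon}$ for $|m|\ge2$ and $d\ge d_0$. If moreover $\calF$ is homography--free, then for every multiple $d\ge3$ of $r$,
\begin{equation}\label{old}
\sharp\calR_{\ge d}(N)=\Bigl(\sum_{F\in\calF_d}C_F\Bigr)N^{2/d}+O\bigl(N^{\max\{\vartheta_d+\epsilon,\,2/d^\dag\}}\bigr).
\end{equation}
The case $r=1$ is the subject of \cite{FW2}. There, indefinite forms of exponential height are considered only under the $abc$ Conjecture or a conjecture on linear forms in logarithms.

Let $\delta(F)$ be the maximum of $\bigl|\log|\xi|\bigr|$ over the real roots $\xi$ of $F(X,1)$, with $\delta(F)=0$ if there is no real root. For a family of fewnomials we put
\[
\eta(\calF)=\limsup_{\deg F\to\infty}\frac{\log\calA(F)}{\deg F},\qquad
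\delta(\calF)=\limsup_{\deg F\to\infty}\delta(F),
\]
both being $0$ if $\calF$ is finite.

\begin{definition}\label{adm}
Let $\delta_r=2^{-4r-5}$ and $\mu_r=(100\,r\log3r)^{-2}$. A family $\calF$ of fewnomials is {\em admissible} if at least one of the following conditions holds:
\begin{enumerate}
\item[(i)] $\eta(\calF)<(\log2)/r$ and $\delta(\calF)\le\delta_r$;
\item[(ii)] $\eta(\calF)<\mu_r/r$.
\end{enumerate}
\end{definition}

\subsection{Some examples}

Cauchy's bound for the roots of $h$ gives
\begin{equation}\label{cauchy}
\delta(F)\le\frac1k\log\Bigl(1+\frac{\calA(F)}{\min\{|a_0|,|a_r|\}}\Bigr),\qquad\text{hence}\quad\delta(\calF)\le r\,\eta(\calF).
\end{equation}
So the following families are admissible.
\begin{itemize}
\item Any family with $r\,\eta(\calF)<\max\{\delta_r,\mu_r\}$. This includes the families satisfying \eqref{oldhyp}, since they have $\eta(\calF)=0$.
\item Any family of definite forms with $\eta(\calF)<(\log2)/r$.
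\item Any family with $\eta(\calF)<(\log2)/r$, the forms of which satisfy $\min\{|a_0|,|a_r|\}\ge\rme^{-\delta_rk}\calA(F)$. Among the integer vectors of a box $[-H,H]^{r+1}$ with $a_0a_r\ne0$, this inequality fails for a proportion at most $2\rme^{-\delta_rk}$.
\end{itemize}

\subsection{The main result}

For $0\le\eta\le(\log2)/r$ we put
\[
\tau(\eta)=\frac{r\eta}{\log2},\qquad\sigma(\eta)=\frac{(r+1)\eta}{\eta+\log2}\cdotp
\]
Both functions increase from $0$ to $1$, and $\tau\le\sigma$.

\begin{theorem}\label{main}
Let $\calF$ be an admissible family of fewnomials and let $\eta=\eta(\calF)$. Let $d\ge3$ be a multiple of $r$ and let $\epsilon>0$. The following estimates hold, with implied constants depending on $\calF$, $d$ and $\epsilon$.

\smallskip\noindent
{\rm(a)} For every integer $m\ne0$, we have $\sharp\calG_{\ge d}(m)\ll|m|^{\tau(\eta)+\epsilon}$.

\smallskip\noindent
{\rm(b)} For $N\ge2$, we have
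\[
\sharp\calR_{\ge d}(N)=C(\calF_d)N^{2/d}+O\bigl(N^{\vartheta_d+\epsilon}+N^{2/d^\dag}+N^{\sigma(\eta)+\epsilon}\bigr).
\]
{\rm(c)} For $N\ge2$, we have
\[
\sharp\calR_{\ge d}(N)=\sum_{d\le e<2d-2}C(\calF_e)N^{2/e}+O\bigl(N^{\omega_d+\epsilon}+N^{\sigma(\eta)+\epsilon}\bigr).
\]
\end{theorem}

Under \eqref{oldhyp} we have $\tau(\eta)=\sigma(\eta)=0$. Then (a) replaces $|m|^{(1/d)+\epsilon}$ with $|m|^\epsilon$, (b) extends \eqref{old} to families containing isomorphic forms, and (c) goes below $N^{2/d^\dag}$. For instance, when $d=200$ and $d^\dag=202$, the main term has order $N^{1/100}$. The error term is $O(N^{1/101})$ in \eqref{old} and $O(N^{1/199+\epsilon})$ in (c).

None of the three exponents $\tau(\eta)$, $\sigma(\eta)$ and $1/(d-1)$ can be lowered.

\begin{theorem}\label{sharp}
Let $0<\eta<(\log2)/r$. There exist homography--free families $\calF$ of fewnomials with $\eta(\calF)=\eta$ and $\delta(\calF)=0$ such that, for every $d$, respectively
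\[
{\rm(a)}\ \ \limsup_{m\to\infty}\frac{\sharp\calG_{\ge d}(m)}{m^{\tau(\eta)}}=\infty,\qquad
{\rm(b)}\ \ \lim_{N\to\infty}\frac{\sharp\calR_{\ge d}(N)}{N^{\sigma(\eta)}}=\infty.
\]
{\rm(c)} If $d\ge4$ is even and $\calF=\{X^d-Y^d\}$, there is $c>0$ such that $\sharp\calR_{\ge d}(N)\le C(\calF_d)N^{2/d}-cN^{1/(d-1)}$ for all large $N$.
\end{theorem}

Together these theorems locate the thresholds for the height.

\begin{corollary}\label{threshold}
{\rm(1)} Let $\psi$ be a positive function on the multiples of $r$. The formula \eqref{old} holds for all $d$, all $\epsilon$ and all homography--free families of fewnomials with $\log\calA(F)\le\psi(\deg F)$ if and only if $\psi(n)=o(n)$.

\smallskip\noindent
{\rm(2)} Let $d\ge3$ be a multiple of $r$ and let
\[
\eta^*=\frac{2\log2}{(r+1)d-2}\cdotp
\]
Every admissible family with $\eta(\calF)<\eta^*$ satisfies $\sharp\calR_{\ge d}(N)=(C(\calF_d)+o(1))N^{2/d}$. This fails for some admissible homography--free family with $\eta(\calF)=\eta^*$. If $d\ge\min\{2^{4r+6},2/\mu_r\}$, every family of fewnomials with $\eta(\calF)<\eta^*$ is admissible.
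\end{corollary}

Part (c) of Theorem \ref{main} rests on the following statement about arbitrary binary forms. Its analogue for equal degrees is \cite[Theorem 1.1]{FW1}.

\begin{theorem}\label{common}
Let $3\le d<e$, $F\in\Bin(d,\Z)$ and $G\in\Bin(e,\Z)$. The number of integers of $[-N,N]$ represented by both $F$ and $G$ is $O_{F,G,\epsilon}(N^{\omega_d+\epsilon})$.
\end{theorem}

Two questions are left open. We do not know whether the condition on $\delta(\calF)$ can be deleted from Definition \ref{adm}\,(i). For $r=1$ this would imply that $ax^k-by^k=1$ has finitely many solutions with $k\ge3$, $1\le a,b\le1.9^k$ and $x,y\ge2$, which we cannot prove. Nor do we claim that $\omega_d$ is optimal for $d<106$.

In \S\ref{S2} we prove Theorem \ref{main}, assuming Theorem \ref{common}. The examples giving Theorem \ref{sharp} and Corollary \ref{threshold} are in \S\ref{S3}. Theorem \ref{common} is proved in \S\ref{S4}.

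\section{Proof of Theorem \ref{main}}\label{S2}

\subsection{Forms of a given degree}

Let $F\in\Bin(d,\Z)$ and let $\mathcal N_F(N)$ be the set of $z\in\Z^2$ with $0<|F(z)|\le N$. We use five known facts. The first three are Lemmas 2.1, 2.2 and 2.4 of \cite{SX}; (F1) goes back to Mahler and (F2) to Heath-Brown \cite{HB}. The fourth follows from \cite{St} (see \cite[\S2]{SX}), and the fifth is \cite[Theorem 1.1]{FW1}.
\begin{enumerate}
\item[(F1)] $\sharp\mathcal N_F(N)=A_FN^{2/d}+O(N^{1/(d-1)})$.
\item[(F2)] For $b>1/d$, the number of $(x,y)\in\mathcal N_F(N)$ with $\max\{|x|,|y|\}>N^b$ is $O(N^{1/d}\log N+N^{1-(d-2)b})$.
\item[(F3)] For all but $O(N^{\vartheta_d+\epsilon})$ points $z\in\mathcal N_F(N)$, every $z'\in\Z^2$ with $F(z')=F(z)$ lies in the orbit of $z$ under $\Aut(F,\Q)$.
\item[(F4)] For $m\ne0$, the equation $F(z)=m$ has $O(|m|^\epsilon)$ solutions in $\Z^2$.
\item[(F5)] Two non isomorphic forms of $\Bin(d,\Z)$ have $O(N^{\vartheta_d+\epsilon})$ common values in $[-N,N]$.
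\end{enumerate}

\begin{lemma}\label{samedegree}
Let $\calE\subset\Bin(d,\Z)$ be finite. The number of integers of $[-N,N]$ represented by some form of $\calE$ is $C(\calE)N^{2/d}+O(N^{\vartheta_d+\epsilon})$.
\end{lemma}

\begin{proof}
By (F5) we may assume that all forms of $\calE$ are isomorphic to one of them, say $F$. The set of their values is $F(L_F)$, and $L_F$ is stable under $\Aut(F,\Q)$. Choose $n\ge1$ with $nL_F\subset\Z^2$. By (F1) and inclusion--exclusion on the lattices which compose $L_F$, the number of $z\in L_F$ with $0<|F(z)|\le N$ is
\[
A_F\,\dens(L_F)N^{2/d}+O(N^{1/(d-1)}).
\]
Those with a non trivial stabilizer lie on finitely many lines through the origin, so there are $O(N^{1/d})$ of them. Now apply (F3) to the points $nz$. With $O(N^{\vartheta_d+\epsilon})$ exceptions, the value $F(z)$ is taken at exactly $\sharp\Aut(F,\Q)$ points of $L_F$. This gives \eqref{CE}.
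\end{proof}

\subsection{Diophantine tools}

We write $\rmM$ for Mahler's measure. Irrationality measures for high order roots were obtained by other methods in \cite{BM}, \cite{B} and \cite{CDT}. The proof below is an instance of Laurent's method of interpolation determinants \cite{L1}. We use only two blocks of rows. Then the zero lemma is elementary, and the sum of the moduli of the terms in the Laplace expansion can be evaluated almost exactly.

\begin{proposition}\label{det}
Let $\rho>1$ and $\delta>0$ satisfy $2^{4r+1}\rho^4\delta<1$. There exist $\kappa\in(1/2,1)$ and $\calX_0$, depending only on $r,\rho,\delta$, with the following property. Let $k\ge1$ and let $\theta\ne1$ be a positive algebraic number of degree $\le r$ such that
\[
\rmM(\theta)\le\rho^k,\qquad|\log\theta|\le\delta k.
\]
Then for all positive integers $x,y$ with $\calX:=\max\{x,y\}\ge\calX_0$,
\begin{equation}\label{measure}
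\bigl|(x/y)^k\theta^{-1}-1\bigr|\ge\calX^{-\kappa kr}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\ell=\log(2/\delta)$ and $\ell_0=\log(2^{r+1/2}\rho)$. The hypothesis says that $\ell_0<\ell/4$. We choose $\kappa\in(1/2,1)$ so close to $1$ that
\begin{equation}\label{kappa}
\ell_0+\ell\Bigl(\frac12-\kappa+\frac{\kappa^2}4\Bigr)<0.
\end{equation}
Suppose that \eqref{measure} fails, with $\calX\ge4$. Put
\[
\beta=\frac xy,\quad\xi=\theta^{1/k},\quad\lambda=\kappa kr\log\calX,\quad L=\Bigl\lceil\frac{r\log\calX}\ell\Bigr\rceil,\quad T=kL,
\]
and let $n=T^2+kT$, $n_0=T(T-1)/2$. In this proof the implied constants depend only on $r,\rho,\delta$. We have $\xi/2\le\beta\le2\xi$, and every conjugate $\theta'$ of $\theta$ satisfies $\rho^{-1}\le|\theta'|^{1/k}\le\rho$. For $i\ge0$, write $i=j_i+ks_i$ with $0\le j_i<k$, and set $w_i=\beta^{j_i}\theta^{s_i}$.

\smallskip\noindent
{\em Step 1: a nonzero determinant.} Consider the matrix with columns indexed by $0\le i<2T+k$ and with the $2T$ rows
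\[
\Bigl(\tbinom it\Bigr)_i,\qquad\Bigl(\tbinom itw_i\Bigr)_i\qquad(0\le t<T).
\]
A linear relation between the rows reads $p(i)+q(i)w_i=0$, where $p,q$ are polynomials of degree $<T$. Since $w_{i+k}=\theta w_i$, the polynomial $p(Z+k)q(Z)-\theta p(Z)q(Z+k)$ vanishes at $0,1,\dots,2T-1$, hence identically. As $\theta\ne1$, its leading coefficient shows that $pq=0$. It follows that $p=q=0$.

So there is a set $I_0=\{i_0<\dots<i_{2T-1}\}$ of columns giving a minor $\Delta\ne0$. Laplace's expansion is
\begin{equation}\label{laplace}
\Delta=\sum_I\pm c_I\prod_{i\in I}w_i,\qquad c_I=V(I)\,V(I_0\smallsetminus I).
\end{equation}
Here $I$ runs over the subsets of $I_0$ with $T$ elements, and for $u_0<\dots<u_{T-1}$,
\[
V(\{u_0,\dots,u_{T-1}\})=\det\Bigl(\tbinom{u_a}t\Bigr)=\prod_{a<b}\frac{u_b-u_a}{b-a}
\]
is a positive integer.

\smallskip\noindent
{\em Step 2: the size of the coefficients.} Let $\Sigma(I)=\sum_{i\in I}i$, so that $0\le\Sigma(I)-n_0\le n$. We claim that
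\begin{equation}\label{size}
\sum_Ic_Iz^{\Sigma(I)-n_0}\le\rme^{2kT}(1+z)^n\qquad(z\ge0).
\end{equation}
If $I_0=\{0,\dots,2T-1\}$, the sum equals $(1+z)^{T^2}$. Indeed, the sign in \eqref{laplace} is then $(-1)^{\Sigma(I)}$ up to a constant, and replacing $w_i$ by $(-z)^i$ gives the confluent Vandermonde determinant $\pm z^{n_0}(1+z)^{T^2}$.

In general, let $\bar I=\{a:i_a\in I\}$, and define $c_{\bar I}$ relative to $\{0,\dots,2T-1\}$. Then $0\le\Sigma(I)-\Sigma(\bar I)\le kT$ and
\[
\frac{c_I}{c_{\bar I}}\le\prod_{0\le a<b<2T}\frac{i_b-i_a}{b-a}\le\exp\sum_{a<b}\frac{(i_b-i_a)-(b-a)}{b-a}\le\rme^{2kT}.
\]
The last inequality holds because each of the $k$ omitted columns lies between $i_a$ and $i_b$ for at most $s$ pairs with $b-a=s$. This proves \eqref{size}.

\smallskip\noindent
{\em Step 3: an upper bound for $|\Delta|$.} The number $w_i\xi^{-i}=(\beta/\xi)^{j_i}$ lies between $1$ and $\beta^k/\theta$. Hence $w_i=\xi^i(1+\rme^{-\lambda}\varepsilon_i)$ with $|\varepsilon_i|\le1$. Replace $w_i$ by $z^i(1+Y\varepsilon_i)$ in $\Delta$, and write the result as $z^{n_0}\sum_{l=0}^Tg_l(z)Y^l$. The polynomials $g_l$ have degree $\le n$, and by \eqref{size}
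\[
|g_l(z)|\le2^T\rme^{2kT}(1+|z|)^n\qquad(z\in\C).
\]
Now $z^{n_0}g_l(z)$ is a sum of determinants, each of which contains the $T$ rows $\binom it$ and $T-l$ of the rows
\[
\binom itz^i=z^t\sum_{v\ge t}\binom vt\binom iv(z-1)^{v-t}.
\]
When we expand these rows, a term vanishes unless the $T-l$ indices $v$ are distinct and $\ge T$. The $T-l$ indices $t$ are distinct and $<T$. Therefore $g_l$ vanishes at $z=1$ to order at least $(T-l)^2$.

The function $g_l(z)(1+z)^{-n}$ is a polynomial in $\zeta=(z-1)/(z+1)$. The circle $|\zeta|=1$ corresponds to the imaginary axis, where $1+|z|\le\sqrt2\,|1+z|$. At $z=\xi$ we have $|\zeta|\le\frac12|\log\xi|\le\rme^{-\ell}$. Schwarz's lemma gives
\[
|g_l(\xi)|\le2^T\rme^{2kT}\bigl(\sqrt2(1+\xi)\bigr)^n\rme^{-\ell(T-l)^2}.
\]
Since $\lambda l+\ell(T-l)^2\ge\lambda T-\lambda^2/(4\ell)$, we obtain
\begin{equation}\label{upper}
|\Delta|\le\xi^{n_0}\bigl(\sqrt2(1+\xi)\bigr)^n\exp\Bigl(-\lambda T+\frac{\lambda^2}{4\ell}+O(kT)\Bigr).
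\end{equation}

\noindent
{\em Step 4: a nonzero integer.} Let $J(I)=\sum_{i\in I}j_i$ and $S(I)=\sum_{i\in I}s_i$. Let $J_0$ and $J_1$ be the least and the largest values of $J(I)$, and let $S_0$ be the least value of $S(I)$. Each value of $j_i$ occurs for at most $2L+1$ columns, so
\[
J_0\ge\sum_{a=0}^{T-1}\Bigl\lfloor\frac a{2L+1}\Bigr\rfloor\ge\frac{T^2}{4L+2}-\frac T2\cdotp
\]
The same lower bound holds for $(k-1)T-J_1$. Hence
\begin{equation}\label{range}
J_1-J_0\le kT-\frac{T^2}{2L+1}\le kT\Bigl(\frac12+\frac1L\Bigr).
\end{equation}
We also have $kS(I)=\Sigma(I)+O(kT)$ and $kS_0=n_0+O(kT)$. The polynomial
\[
Q(U)=\sum_I\pm c_I\,x^{J(I)-J_0}y^{J_1-J(I)}U^{S(I)-S_0}\in\Z[U],
\]
with the signs of \eqref{laplace}, satisfies $k\deg Q\le n+O(kT)$ and
\[
0<|Q(\theta)|=y^{J_1-J_0}\beta^{-J_0}\xi^{-kS_0}|\Delta|\le\calX^{J_1-J_0}\xi^{-n_0}|\Delta|\,\rme^{O(kT)}.
\]
At the other conjugates, \eqref{size} gives
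\[
|Q(\theta')|\le\calX^{J_1-J_0}\bigl(1+|\theta'|^{1/k}\bigr)^n\rme^{O(kT)}.
\]
Let $a\ge1$ be the leading coefficient of the minimal polynomial of $\theta$ over $\Z$. Taking products over all the conjugates, we have
\[
a^{\deg Q}\prod|Q(\theta')|\ge1\qquad\text{and}\qquad a^{1/k}\prod\bigl(1+|\theta'|^{1/k}\bigr)\le2^r\rho.
\]
With \eqref{upper} and \eqref{range}, this yields
\[
0\le rkT\Bigl(\frac12+\frac1L\Bigr)\log\calX+\ell_0T^2-\lambda T+\frac{\lambda^2}{4\ell}+O(kT).
\]
Put $u=(r\log\calX)/L$, so that $\lambda=\kappa uT$ and $u=\ell+O(1/L)$. After division by $T^2$ we get
\[
0\le\ell_0+\ell\Bigl(\frac12-\kappa+\frac{\kappa^2}4\Bigr)+O(1/L).
\]
By \eqref{kappa}, $L$ is bounded, and so is $\calX$.
\end{proof}

For condition (ii) we use a lower bound for two logarithms, as Mignotte \cite{Mi} did for binomial Thue equations.

\begin{lemma}\label{twolog}
Let $k\ge1/\mu_r$ and let $\theta$ be a positive algebraic number of degree $D\le r$ with $\rmM(\theta)\le\rme^{\mu_rk}$. Then \eqref{measure} holds with $\kappa=0.9$ for all coprime integers $0<x<y$ with $y\ge3$.
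\end{lemma}

\begin{proof}
Let $\Lambda=k\log(y/x)-\log(1/\theta)$. It is nonzero, since $\rmM(\theta)<y^k$. As $|w-1|\ge\frac12\min\{1,|\log w|\}$ for $w>0$, it suffices to prove $|\Lambda|\ge y^{-0.84kr}$.

If $\theta\ge1$, then $\Lambda\ge1/y$. Suppose that $\theta$ and $y/x$ are multiplicatively dependent, and write $y/x$ as a power of a rational number $\gamma_0>1$ which is not a perfect power. Then $\theta$ is an integral power of $\gamma_0^{1/D}$, and $|\Lambda|\ge(\log\gamma_0)/D\ge1/(ry)$.

In the remaining case we apply \cite[Corollary 1]{L2}. Let $\gamma_1,\gamma_2>1$ be multiplicatively independent real algebraic numbers which generate a field of degree $D$, and let $b_1,b_2$ be positive integers. Assume $\log A_i\ge\max\{\mathrm h(\gamma_i),(\log\gamma_i)/D,1/D\}$, where $\mathrm h$ is the absolute logarithmic height, and put $b'=b_1/(D\log A_2)+b_2/(D\log A_1)$. Then
\[
\log|b_1\log\gamma_1-b_2\log\gamma_2|\ge-25.2\,D^4\max\Bigl\{\log b'+0.21,\frac{20}D,1\Bigr\}^2\log A_1\log A_2.
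\]
We take $\gamma_1=y/x$, $\gamma_2=1/\theta$, $b_1=k$, $b_2=1$, $A_1=y$ and $D\log A_2=\mu_rk$. Then $b'\le1+1/\mu_r$, whence $\log b'+0.21\le10\log3r$. Therefore
\[
-\log|\Lambda|\le25.2\,\mu_r\max\{(10r\log3r)^2,400\}\,kr\log y\le0.84\,kr\log y.\qedhere
\]
\end{proof}

For bounded $x,y$ we need a consequence of the Subspace Theorem. It is \cite[Theorem 2]{E} for the field $\Q$ and its archimedean place.

\begin{lemma}\label{evertse}
Let $S$ be a finite set of primes, $n\ge1$ and $\epsilon>0$. Let $z_0,\dots,z_n$ be integers no nonempty subsum of which vanishes, and let $z_i'$ be the largest divisor of $z_i$ free of primes of $S$. Then
\[
|z_0+\dots+z_n|\,z_0'\cdots z_n'\gg_{S,n,\epsilon}\max_i|z_i|^{1-\epsilon}.
\]
\end{lemma}

We shall also use the following remark. Let $x,y$ be coprime with $0<|x|<|y|$, and let $b_0,\dots,b_r$ be integers, not all zero. Then
\begin{equation}\label{digits}
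\sum_{i=0}^rb_ix^{k(r-i)}y^{ki}=0\quad\Longrightarrow\quad\max_i|b_i|\ge|y|^k,
\end{equation}
because $y^k$ divides the first nonzero $b_i$.

\begin{corollary}\label{lower}
Let $\calF$ be admissible. There exist $c>0$ and $d_0$ such that, if $F\in\calF$ has degree $d\ge d_0$, if $(x,y)\in\Z^2$, $\calX=\max\{|x|,|y|\}\ge2$ and $F(x,y)\ne0$, then
\[
|F(x,y)|\ge\calX^{cd}\qquad\text{and}\qquad
|F(x,y)|\ge\begin{cases}(3/2)^d&\text{if }\{|x|,|y|\}=\{2,3\},\\2^{d-1}&\text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{proof}
We take $c\le1$. A common factor $g\ge2$ of $x$ and $y$ contributes the factor $g^d\ge2^d$ to $F(x,y)$, so it suffices to treat coprime pairs. The hypotheses are symmetric in $X$ and $Y$, so we assume $0<|x|<|y|=\calX$. Then $|F(x,y)|=\calX^d|h(t)|$ with $t=(x/y)^k$.

In case (i), choose $\rho\in(\rme^{r\eta(\calF)},2)$, and then $\delta>\delta_r$ with $2^{4r+1}\rho^4\delta<1$. In case (ii), take $\rho=\rme^{\mu_r}$. For large $d$ we have $\rmM(h)\le\sqrt{r+1}\,\calA(F)\le\rho^k$, and $\delta(F)\le\delta$ in case (i).

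By \cite{Mah}, the roots of a separable polynomial $P\in\Z[T]$ of degree $r+1$ are at mutual distances $\gg_r\rmM(P)^{-r}$. Take $P=Th(T)$: the roots of $h$ and the number $0$ are at mutual distances at least $2s$, where $s\gg_r2^{-d}$. So at most one root $\theta$ of $h$ satisfies $|t-\theta|<s$. Such a root is real, by uniqueness, and it has the sign of $t$. It is therefore the $k$--th power of a real root of $F(X,1)$, and $\rmM(\theta)\le\rho^k$. We apply Proposition \ref{det} or Lemma \ref{twolog} to $|\theta|,|x|,|y|$; if $|\theta|=1$ we use $|t-\theta|\ge1/\calX$ instead. For $\calX\ge\max\{\calX_0,3\}$ we get $|t-\theta|\ge s\calX^{-\kappa d}$. Whether or not $\theta$ exists,
\[
|F(x,y)|\ge s^r\calX^{(1-\kappa)d}\gg_r\bigl(2^{-r}\calX^{1-\kappa}\bigr)^d.
\]
Hence there is $\calX_1$ such that $|F(x,y)|\ge\calX^{(1-\kappa)d/2}\ge2^d$ for $\calX\ge\calX_1$.

Finitely many pairs $(x,y)$ remain. For each of them, we apply Lemma \ref{evertse} to the nonzero terms $a_ix^{k(r-i)}y^{ki}$, with $S$ the set of primes dividing $xy$. No subsum vanishes, by \eqref{digits}. Thus
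\[
|F(x,y)|\gg\frac{(|a_r|\calX^d)^{1-\epsilon}}{|a_r|\,\rho^{kr}}\ge\calX^{(1-\epsilon)d}\rho^{-(1+\epsilon)d}.
\]
Since $\rho<2$, this gives $|F(x,y)|\ge(\calX/2)^d$ for large $d$, which settles the case $\calX\ge4$ and the case $(|x|,|y|)=(2,3)$. In the other cases $|x|=1$, and $|h(t)|\ge1-r(\rho/2)^k\ge1/2$ for large $d$. Finally, we decrease $c$ so that $\calX_1^c\le3/2$.
\end{proof}

\subsection{Asymptotic estimate}

\begin{proposition}\label{tail}
Let $\calF$ be admissible, $\eta=\eta(\calF)$ and $\epsilon>0$. For every sufficiently large $d_1$,
\[
\sharp\calG_{\ge d_1}(m)\ll|m|^{\tau(\eta)+\epsilon}\quad(m\ne0),\qquad
\sharp\calR_{\ge d_1}(N)\ll N^{\sigma(\eta)+\epsilon}\quad(N\ge1).
\]
\end{proposition}

\begin{proof}
Choose $\eta'\in(\eta,(\log2)/r)$ such that $\tau=\tau(\eta')$ and $\sigma=\sigma(\eta')$ exceed $\tau(\eta)$ and $\sigma(\eta)$ by at most $\epsilon/3$. Let $d_1\ge\max\{d_0,6/(c\epsilon)\}$ be so large that every $F\in\calF$ of degree $d=kr\ge d_1$ has height at most $H:=\rme^{\eta'd}$. We have
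\begin{equation}\label{H}
H<2^k,\qquad H^r=2^{d\tau},\qquad H^{r+1-\sigma}=2^{d\sigma}.
\end{equation}
By Corollary \ref{lower}, the condition $0<|F(x,y)|\le N$ leaves $O(\log2N)$ values of $d$ and $O(N^{\epsilon/3})$ pairs $(x,y)$. We fix $d,x,y$, with $|y|=\calX\ge2$, say. It suffices to show that $O(N^\sigma)$ forms $F\in\calF_d$ satisfy $0<|F(x,y)|\le N$, and that $O(|m|^\tau)$ satisfy $F(x,y)=m$.

Suppose that $N\ge2^{d-1}$. Once $a_0,\dots,a_{r-1}$ are chosen, $a_r$ lies in an interval of length $2N/2^d\ge1$. By \eqref{H}, the number of forms is
\[
\ll H^r\min\{H,N/2^d\}\le H^{r+1-\sigma}(N/2^d)^\sigma=N^\sigma.
\]

Suppose that $N<2^{d-1}$. By Corollary \ref{lower}, there is no form unless $(|x|,|y|)=(2,3)$ and $N\ge(3/2)^d$. With $t=(x/y)^k$ we then have
\[
|a_r+a_{r-1}t+\dots+a_0t^r|\le|t|^r.
\]
We choose $a_r,a_{r-1},\dots,a_0$ in this order. Each of $a_r,\dots,a_1$ lies in an interval of length $O(1+H|t|)$ determined by the previous choices, and $a_0$ lies in an interval of length $2$. Since $(4/3)^\tau<3/2$, the number of forms is
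\[
\ll1+H^r|t|^r=1+\bigl(\tfrac23\,2^\tau\bigr)^d\le1+(3/2)^{\tau d}\ll N^\sigma.
\]

Consider now the equation $F(x,y)=m$. It determines $a_r$ from the other coefficients. If $|m|\ge2^{d-1}$, there are thus $O(H^r)=O(|m|^\tau)$ forms. Otherwise $(|x|,|y|)=(2,3)$. As $2H<3^k$, there is then at most one form, by \eqref{digits}.
\end{proof}

\subsection{End of the proof}

Take $d_1>2d$ as in Proposition \ref{tail}. The family contains finitely many forms of degree $<d_1$, so (a) follows from (F4).

In (b) and (c), the degrees $\ge d_1$ contribute $O(N^{\sigma(\eta)+\epsilon})$. For $d\le e<d_1$, let $\mathcal V_e$ be the set of integers of $[-N,N]$ represented by $\calF_e$. The condition $\max\{|x|,|y|\}\ge2$ affects only $O(1)$ of these integers. Lemma \ref{samedegree} gives
\[
\sharp\mathcal V_e=C(\calF_e)N^{2/e}+O(N^{\vartheta_e+\epsilon}).
\]
In particular $\sharp\mathcal V_e\ll N^{2/e}$, and (b) follows.

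By Theorem \ref{common} and the monotonicity of $\omega_e$, we have $\sharp(\mathcal V_e\cap\mathcal V_{e'})\ll N^{\omega_d+\epsilon}$ for $e\ne e'$. Moreover $\vartheta_e\le\omega_e\le\omega_d$, and $2/e\le\omega_d$ for $e\ge2d-2$. Inclusion--exclusion gives (c).\qed

\section{Examples: proofs of Theorem \ref{sharp} and Corollary \ref{threshold}}\label{S3}

\subsection{Large homography--free sets}

\begin{lemma}\label{eight}
Let $k\ge6$. An isomorphism class contains at most $8$ fewnomials of degree $d=kr$ and height $<2^d$.
\end{lemma}

\begin{proof}
Let $F$ and $G=F\circ\gamma$ be two of them. The homographies which permute the roots of $G$ form a finite group. It contains $z\mapsto\rme^{2\pi i/k}z$ and the conjugate of this map by $\gamma$. A finite subgroup of $\mathrm{PGL}(2,\C)$ with an element of order $\ge6$ is cyclic or dihedral, and all its elements of order $\ge3$ have the same fixed points. So $\gamma$ preserves $\{0,\infty\}$, that is, it is diagonal or antidiagonal. If $u$ is a nonzero entry of $\gamma$, then $u^d$ is the quotient of an extreme coefficient of $G$ by one of $F$. The bound on the heights forces $u=\pm1$.
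\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

For large $k$, put $d=kr$ and $H=k\rme^{\eta d}$, so that $H<2^k$.

(a) Take $a_0,\dots,a_{r-1}\in[H/(2r),H/r]$ and $a_r=1-a_0-\dots-a_{r-1}$. The discriminant of $h$ is a nonzero homogeneous polynomial in the $a_i$, so it does not vanish identically on the hyperplane $\sum a_i=1$. We thus get $\gg H^r$ fewnomials. Let $\calF_d$ contain one of them from each isomorphism class. Then $\sharp\calF_d\gg H^r$ by Lemma \ref{eight}, $\eta(\calF)=\eta$, and $\delta(\calF)=0$ by \eqref{cauchy}. Each of these forms takes the value $m=2^d$ at $(2,2)$, and $H^r=k^rm^{\tau(\eta)}$.

(b) We extend the example $a2^d+1$ of \cite[Remark 1.2]{FW2}. Take the fewnomials with all $a_i\in[H/2,H]$, and again keep one from each class. Then $\sharp\calF_d\gg H^{r+1}$, $\eta(\calF)=\eta$ and $\delta(\calF)=0$. The $a_i$ are the digits of $F(2,1)$ in base $2^k$. So the integers $F(2,1)$ are distinct, and they are at most $2^{d+1}H$. Given a large $N$, let $k$ be maximal with $2^{d+1}H\le N$. Then $N\ll2^dH$, and $\calF_d$ represents
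\begin{equation}\label{many}
\gg H^{r+1}=k^{r+1-\sigma(\eta)}(2^dH)^{\sigma(\eta)}\gg k^rN^{\sigma(\eta)}
\end{equation}
integers of $[1,N]$. Since $k\to\infty$ with $N$, this proves (b).

(c) The secondary term used here goes back to Kr\"atzel \cite{K}. For $0<s\le N^{1/d}$, define $Y(s)\ge0$ by $(Y+s)^d-Y^d=N$. For $F=X^d-Y^d$ with $d$ even, we have $C_F=A_F/4$ by \cite[Corollary 1.3]{SX}. By symmetry, $C_FN^{2/d}=2\int_0^{N^{1/d}}Y(s)\,ds$. The nonzero values of $F$ are the numbers $\pm((y+s)^d-y^d)$ with integers $y\ge0$, $s\ge1$. As $Y$ is decreasing,
\[
\sharp\calR_{\ge d}(N)\le2\sum_{1\le s\le N^{1/d}}Y(s)+O(N^{1/d})\le C_FN^{2/d}-\bigl(Y(\tfrac12)-Y(1)\bigr)+O(N^{1/d}).
\]
We conclude with $Y(s)\sim(N/(ds))^{1/(d-1)}$ for fixed $s$.\qed

\subsection{Proof of Corollary \ref{threshold}}

(1) If $\psi(n)=o(n)$, then $\eta(\calF)=0$ and Theorem \ref{main}\,(b) applies. Otherwise there is $\eta\in(0,(\log2)/r)$ with $\psi(n)\ge2\eta n$ for infinitely many $n$. In the family of Theorem \ref{sharp}\,(b), keep only these degrees, from some point on. Then \eqref{many} holds for arbitrarily large $N$, and \eqref{old} fails for $d>2/\sigma(\eta)$ and small $\epsilon$.

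(2) We have $\eta^*<(\log2)/r$ and $\sigma(\eta^*)=2/d$. So the first two claims follow from Theorems \ref{main}\,(b) and \ref{sharp}\,(b). The last one follows from \eqref{cauchy} and $r\eta^*<2/d$.\qed

\section{Common values of two forms: proof of Theorem \ref{common}}\label{S4}

Let $W\subset\C^4$ be the hypersurface $F(x,y)=G(u,v)$ and let $W^\circ$ be its open subset where $F(x,y)\ne0$. Consider the map
\[
\pi:W^\circ\longrightarrow\PP^1\times\PP^1,\qquad(x,y,u,v)\longmapsto\bigl((x:y),(u:v)\bigr).
\]
Its fibres are curves. We write $\calZ(F),\calZ(G)\subset\PP^1(\C)$ for the sets of zeroes of $F$ and $G$.

\subsection{Subvarieties of small degree}

The next lemma plays the role that Colliot-Th\'el\`ene's theorem on curves of low degree plays in \cite{HB}.

\begin{lemma}\label{curves}
There is a finite union $\mathcal S\subset\PP^1\times\PP^1$ of irreducible curves, each dominating both factors, such that $W^*=W^\circ\smallsetminus\pi^{-1}(\mathcal S)$ has the following properties.
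\begin{enumerate}
\item An irreducible curve of $W$ which meets $W^*$, and on which $\pi$ is not constant, has degree $\ge d/3$.
\item An irreducible surface of $W$ which meets $W^*$ has degree $\ge d/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C\subset W$ be an irreducible curve of degree $n<d/3$ which meets $W^\circ$ and on which $\pi$ is not constant. We show that the closure $\Gamma$ of its image dominates both factors and belongs to a finite set. This will define $\mathcal S$ and prove item 1.

View $\phi=(x:y)$ and $\psi=(u:v)$ as maps from the smooth projective model of $\mathcal C$ to $\PP^1$. For a place $P$, put
\[
\mu(P)=\min\{\ord_Px,\ord_Py\},\qquad\nu(P)=\min\{\ord_Pu,\ord_Pv\}.
\]
The divisor at infinity of $\mathcal C$ has degree $n$, and $\deg\psi=-\sum_P\nu(P)$. Hence $\deg\psi\le n$, and at most $n-\deg\psi$ places have $\nu(P)>0$. Similarly $\deg\phi\le n$. The equation of $W$ gives
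\begin{equation}\label{orders}
\ord_P\,\phi^*\calZ(F)+d\,\mu(P)=\ord_P\,\psi^*\calZ(G)+e\,\nu(P).
\end{equation}
Call $P$ {\em exceptional} if $(\mu(P),\nu(P))\ne(0,0)$. An exceptional place which is not at infinity has $\nu(P)>0$, since otherwise \eqref{orders} would give $\ord_P\,\psi^*\calZ(G)\ge d>\deg\psi$. So the number $s$ of exceptional places satisfies
\[
s\le2n-\deg\psi<d.
\]
If one of $\phi,\psi$ were constant, then by \eqref{orders} the other one would send only exceptional places to the zeroes of its form. It would not be surjective, so it would be constant too. Therefore the two projections of $\Gamma$ have degrees $p,q$ with $1\le p\le n$ and $1\le q\le\deg\psi$.

At least $d-s$ points $\alpha\in\calZ(F)$ have no exceptional place above them. By \eqref{orders}, a branch of $\Gamma$ above such an $\alpha$ is centred at a point of $\{\alpha\}\times\calZ(G)$, and the two projections have the same ramification index on it. This index is then the multiplicity of the branch, and the indices above $\alpha$ add up to $p$. Let $m_Q$ be the multiplicity of $\Gamma$ at $Q$. We get
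\[
\sum_{Q\in\calZ(F)\times\calZ(G)}m_Q\ge p(d-s)\ge p(d-2n+q)>2pq.
\]
Two distinct irreducible curves with the same $p$, $q$ and $(m_Q)$ would have intersection number $2pq\ge\sum m_Q^2>2pq$. So these data determine $\Gamma$, and they take finitely many values.

For item 2, let $Z$ be such a surface. The map $\pi$ is not constant on it. Choose a smooth point $z$ of $Z$ in $W^*$ and a line in the tangent plane of $Z$ at $z$ on which $d\pi$ does not vanish. Take a hyperplane through $z$ which cuts the tangent plane along this line. The component through $z$ of the corresponding section of $Z$ is a curve as in item 1, and its degree is at most $\deg Z$.
\end{proof}

\subsection{Points outside the special surfaces}

We use the determinant method of Bombieri--Pila and Heath-Brown, in the form given by Marmon \cite[Theorem 1]{Mar}.

\begin{proposition}\label{marmon}
Let $V\subset\C^4$ be an irreducible variety of dimension $j\ge1$ and degree $n$, and let $B\ge1$. The integer points of $V$ in $[-B,B]^4$ lie on $O_{n,\epsilon}(B^{jn^{-1/j}+\epsilon})$ irreducible subvarieties of $V$, of dimension $j-1$ and of degree $O_{n,\epsilon}(1)$.
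\end{proposition}

In \cite{Mar} the variety is defined over $\R$, and the subvarieties are cut out by auxiliary hypersurfaces. If $V$ is not defined over $\R$, its real points lie on a single hypersurface of degree $\le n$ which contains the complex conjugate of $V$ but not $V$.

\begin{lemma}\label{general}
The set $W^*$ has $O(B^{\alpha_d+\epsilon})$ integer points in $[-B,B]^4$.
\end{lemma}

\begin{proof}
Write $d/e=d'/e'$ in lowest terms. A positive integer $w$ acts on $W^\circ$ by
\[
(x,y,u,v)\longmapsto(w^{e'}x,w^{e'}y,w^{d'}u,w^{d'}v),
\]
and this action preserves the fibres of $\pi$. Call an integer point {\em reduced} if it is not the image of an integer point under some $w\ge2$.

A fibre contains at most $4$ reduced points. Indeed, its integer points have the shape $(sa,sb,ta',tb')$, where $(a,b)$ and $(a',b')$ are fixed primitive vectors and $s^d/t^e$ is fixed. For each prime $p$, the pair $(v_p(s),v_p(t))$ is determined modulo $\Z(e',d')$. For a reduced point, it is the least nonnegative pair in its class.

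The variety $W$, and its sections $v=\text{constant}$ which meet $W^\circ$, are irreducible of degree $\ge d$. This is because $F(X,Y)-cZ^d$ defines a smooth plane curve for any $c\ne0$ in a field of characteristic $0$.

We apply Proposition \ref{marmon} to $W$. We apply it again to the resulting surfaces which meet $W^*$, and then to the resulting curves which meet $W^*$ and are not contracted by $\pi$. By Lemma \ref{curves}, these surfaces and curves have degree $\ge d/3$. A contracted curve carries at most $4$ reduced points. So the number of reduced points of $W^*$ in the box is
\[
\ll B^{3d^{-1/3}+2\sqrt{3/d}+3/d+\epsilon}.
\]
If we start instead from the $O(B)$ sections $v=\text{constant}$, we get the bound $B^{1+2/\sqrt d+3/d+\epsilon}$. Hence there are $O(B^{\alpha_d+\epsilon})$ reduced points. Since $\alpha_d\ge1$, the total number of points is $\ll\sum_{w\le B}(B/w)^{\alpha_d+\epsilon}\ll B^{\alpha_d+\epsilon}$.
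\end{proof}

\subsection{Points on the special surfaces}

\begin{lemma}\label{special}
Let $\Gamma$ be a component of $\mathcal S$. On the integer points of $\pi^{-1}(\Gamma)$ in $[-B,B]^4$, the function $F(x,y)=G(u,v)$ takes $O(B^{1+\epsilon})$ values.
\end{lemma}

\begin{proof}
It suffices to bound either the number of pairs $(x,y)$ or the number of pairs $(u,v)$. If $\Gamma$ has finitely many rational points, there are $O(B)$ pairs $(x,y)$. Otherwise $\Gamma$ is defined over $\Q$.

Suppose that one projection of $\Gamma$ has degree $\ge2$. The image of $\Gamma(\Q)$ is then a thin subset of $\PP^1(\Q)$, and such a set has $O(H)$ points of height $\le H$ \cite[\S9.7]{Se}. Summing over the greatest common divisor $s$ of the two coordinates, we find $\ll\sum_{s\le B}B/s\ll B^{1+\epsilon}$ pairs.

In the remaining case, $\Gamma$ is the graph of a homography given by an integral matrix $\gamma$. Write $(x,y)=s(a,b)$ with $s\ge1$ and $\gcd(a,b)=1$. Then $(u,v)=t\,\gamma(a,b)$ with $t\det\gamma\in\Z$, and
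\[
(\det\gamma)^es^dF(a,b)=(t\det\gamma)^e\,(G\circ\gamma)(a,b)\ne0.
\]
The form $G\circ\gamma$ is squarefree of degree $e>d$. So it has a primitive irreducible factor $Q\in\Z[X,Y]$ of positive degree which does not divide $F$. The resultant $R$ of $Q$ and $F$ is nonzero, and $\gcd(Q(a,b),F(a,b))$ divides $R$. It follows that $Q(a,b)$ divides $R(\det\gamma)^es^d$. For each $s\le B$ there are thus $O(B^{\epsilon/2})$ possible values of $Q(a,b)$, and each of them is taken at $O(B/s)$ points of $[-B/s,B/s]^2$. We conclude by summing over $s$.
\end{proof}

\subsection{End of the proof}

If $\alpha_d\ge2$, then $\omega_d\ge2/d$ and Theorem \ref{common} follows from (F1). Otherwise put $b=1/(\alpha_d+d-2)$ and $B=N^b$. We have
\[
b>\frac1d>\frac1e,\qquad1-(e-2)b<1-(d-2)b=\alpha_db=\omega_d.
\]
By (F2), applied to $F$ and to $G$, only $O(N^{\omega_d})$ nonzero integers of $[-N,N]$ have a representation by $F$ or by $G$ outside $[-B,B]^2$. Every other nonzero common value comes from an integer point of $W^\circ$ in $[-B,B]^4$. By Lemmas \ref{general} and \ref{special}, there are $O(B^{\alpha_d+\epsilon})=O(N^{\omega_d+\epsilon})$ such values.\qed

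\end{document}
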